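\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{comm}[thm]{Comment}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{A short proof of the rank bound for design matrices\\ with block entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A design matrix has sparse rows, many non-zero entries in each column, and little overlap between the supports of different columns. Dvir, Garg, Oliveira and Solymosi bounded from below the rank of design matrices whose entries are themselves matrices. To do so they developed doubly stochastic scaling for block matrices and invoked the finiteness theorem for Brascamp--Lieb constants. We give a short, self-contained proof of the same bound which needs neither tool.

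The proof works with the kernel of the matrix. By maximizing a ratio of determinants over a ball, we obtain from any large kernel a family of orthogonal projections whose sum has small norm. The Cauchy--Schwarz inequality, applied once to each row, shows that for a design matrix this norm must be large.
\end{abstract}

\section{Introduction}

Design matrices were introduced by Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY} as a way of recording the linear dependencies in a point set with many collinear triples. A lower bound on the rank of such a matrix is an upper bound on the dimension of the point set. The bounds of \cite{BDWY} were sharpened in \cite{DSW}, and then extended by Dvir, Garg, Oliveira and Solymosi \cite{DGOS} to matrices with block entries. That extension has consequences for projective rigidity, for Sylvester--Gallai arrangements of subspaces, and for incidences among lines and curves. In this note we give a new and much shorter proof of it.

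The proof in \cite{DGOS} first repeats rows to put the matrix in a regular form, then scales it to be nearly doubly stochastic, and finally shows that its Gram matrix is diagonally dominant. Most of the effort goes into the existence of the scaling. This requires a notion of capacity, a duality formula for it, and a convergence analysis of alternating row and column normalization. The positivity of the capacity is imported from the work of Bennett, Carbery, Christ and Tao on Brascamp--Lieb inequalities \cite[Proposition 5.2]{BCCT}. We know of no other proof for general blocks.

Our approach is to leave the design matrix $A$ as it is, and to look for a well-positioned solution $W$ of the matrix equation $AW=0$. We ask only that $W$ be non-zero, and allow its columns to span just a part of the kernel. Such a solution exists for \emph{every} matrix with a non-trivial kernel, by a compactness argument, so there is no criterion for scalability to prove or to verify. The design conditions enter afterwards, once each, in a double count. Apart from compactness, only standard linear algebra is used.

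\subsection{The rank bound}

We work over $\C$ and follow the notation of \cite{DGOS}. An element of $\M_{m,n}(r,c)$ is an $m\times n$ array $A=(A_{ij})$ of $r\times c$ matrices, called blocks. The rows and columns of $A$ are those of the array, while its rank and kernel are those of the underlying $rm\times cn$ scalar matrix. The next two definitions are from \cite{DGOS}.

\begin{define}[well-spread set]\label{def-wellspread}
A multiset of $r\times c$ matrices $B_1,\ldots,B_k$ is {\em well-spread} when all subspaces $U\subset\C^c$ satisfy
$$\sum_{i=1}^k\dim(B_i(U))\geq\frac{kr}{c}\cdot\dim(U).$$
\end{define}

\begin{define}[design matrix]\label{def-design}
We call $A\in\M_{m,n}(r,c)$ a {\em $(q,k,t)$-design matrix} when:
\begin{enumerate}
\item No row has more than $q$ non-zero blocks.
\item In every column, some $k$ of the blocks are well-spread.
\item For any two distinct columns, at most $t$ rows have a non-zero block in both.
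\end{enumerate}
\end{define}

We prove the main theorem of \cite{DGOS} with the same hypotheses and the same bound. The parameters satisfy $q\geq2$ and $t\geq1$, so that $X$ is defined.

\begin{thm}[{\cite[Theorem 1.4]{DGOS}}]\label{thm-main}
Every $(q,k,t)$-design matrix $A\in\M_{m,n}(r,c)$ satisfies
$$\rank(A)\geq cn-\frac{cn}{1+X},\qquad\text{where}\quad X=\frac{kr}{ct(q-1)}.$$
\end{thm}

\paragraph{Related arguments:}
The scalar case $r=c=1$ also appears in \cite[Theorem 1.12]{DEPRS}, where it is obtained by refining the method of \cite{DSW}.

The idea of normalizing a configuration, in place of its matrix of dependencies, is not new. It rests on the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}. In combination with projecting away a concentrated part of the configuration, it was applied to locally correctable codes in \cite{DSW-LCC}, and to arrangements of subspaces by Dvir and Hu \cite{DH}, whose bounds are weaker than those that follow from Theorem~\ref{thm-main}.

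The closest predecessors of our argument are due to de Borbon and Panov \cite{dBP} and to Kroeker and Lund \cite[Section 2]{KL}. Both derive incidence inequalities by comparing a global upper bound on the second moment of a sum of rank one projections with local lower bounds given by Cauchy--Schwarz. Section~\ref{sec-rank} adapts this comparison to blocks. For the upper bound, Kroeker and Lund contract a carefully chosen flat and apply a form of Barthe's theorem in the quotient. Lemma~\ref{lem-kernel} below replaces both of these steps, for blocks of any size. Its statement could also be deduced from \cite{BCCT}, after passing to a suitable subspace of the kernel. What we contribute is a direct proof of the lemma, and the observation that well-spreadness is just what keeps the second moment count valid for a solution of deficient rank.

\subsection{Organization}
Section~\ref{sec-kernel} constructs the solution $W$ for an arbitrary block matrix. Section~\ref{sec-rank} brings in the design conditions and proves Theorem~\ref{thm-main}.

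\section{Kernels and sums of projections}\label{sec-kernel}

We write $\|Z\|_2^2=\tr(ZZ^*)$, and $H\preceq H'$ means that $H'-H$ is positive semi-definite. We view $W\in\M_{n,1}(c,d)$ as a $cn\times d$ matrix, and denote its $c\times d$ blocks by $W_1,\ldots,W_n$.

\begin{define}[projection and smoothed projection]
For a matrix $Z$ with $d$ columns, $P(Z)$ is the orthogonal projection of $\C^d$ onto $\im(Z^*)$. For $\eps>0$ we set
$$P_\eps(Z)=Z^*(\eps I+ZZ^*)^{-1}Z.$$
\end{define}

If $Z$ has non-zero singular values $\sigma_a$, with orthonormal right singular vectors $v_a$, then
\begin{equation}\label{eq-svd}
P(Z)=\sum_a v_av_a^*\qquad\text{and}\qquad P_\eps(Z)=\sum_a\frac{\sigma_a^2}{\sigma_a^2+\eps}\,v_av_a^*.
\end{equation}
Thus $P_\eps(Z)$ increases to $P(Z)$ as $\eps$ decreases to zero. Unlike $P(Z)$, it is a continuous function of $Z$.

This section is devoted to the following lemma, in which $A$ need not be a design matrix.

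\begin{lem}\label{lem-kernel}
Let $A\in\M_{m,n}(r,c)$ have a kernel of dimension $d\geq1$, and let $\lambda=cn/d$. Then there is a non-zero $W\in\M_{n,1}(c,d)$ such that
$$AW=0\qquad\text{and}\qquad\sum_{j=1}^nP(W_j)\preceq\lambda I_d.$$
\end{lem}

We first prove the smoothed version. The function that we maximize is, at $\eps=0$, a form of the Gaussian Brascamp--Lieb ratio \cite{Lieb,BCCT}. Regularizing such a ratio by a fixed positive definite term is also a known device, and variants of it appear in \cite{BCCT}.

\begin{claim}[smoothed version]\label{cla-smooth}
Let $A,d,\lambda$ be as in Lemma~\ref{lem-kernel}. For each $\eps>0$ there is a $W\in\M_{n,1}(c,d)$ such that
\begin{equation}\label{eq-smooth}
AW=0,\qquad\|W\|_2=1,\qquad\sum_{j=1}^nP_\eps(W_j)\preceq\lambda I_d.
\end{equation}
\end{claim}

\begin{proof}
Choose $W$ to maximize the continuous function
$$F(W)=\frac{\det(W^*W)^{\lambda}}{\prod_{j=1}^n\det(\eps I_c+W_jW_j^*)}$$
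on the compact set $\{W:AW=0,\ \|W\|_2\leq1\}$. The maximum is positive, since the kernel of $A$ contains $d$ independent vectors. Multiplying $W$ by a scalar $a>1$ multiplies the numerator by $a^{2d\lambda}=a^{2cn}$ and, because $\eps>0$, multiplies each of the $n$ factors of the denominator by less than $a^{2c}$. Hence $\|W\|_2=1$.

Now take a unit vector $u\in\C^d$ and $0<x<1$, and replace $W$ by $W(I_d-xuu^*)^{1/2}$, which lies in the same compact set. The numerator is multiplied by $(1-x)^\lambda$. The matrix $W_jW_j^*$ becomes $W_jW_j^*-x(W_ju)(W_ju)^*$. By the identity $\det(M-xvv^*)=\det(M)(1-xv^*M^{-1}v)$, the $j$'th factor of the denominator is therefore multiplied by $1-x\,u^*P_\eps(W_j)u$. Since $F$ cannot increase,
$$(1-x)^\lambda\leq\prod_{j=1}^n\bigl(1-x\,u^*P_\eps(W_j)u\bigr).$$
The two sides agree at $x=0$, and comparing their derivatives there gives $\sum_ju^*P_\eps(W_j)u\leq\lambda$.
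\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-kernel}]
For each $\eps>0$, the set of solutions of (\ref{eq-smooth}) is compact, and it is non-empty by Claim~\ref{cla-smooth}. By (\ref{eq-svd}) these sets shrink as $\eps$ decreases, so some $W$ belongs to all of them. Fix this $W$ and let $\eps\to0$ in (\ref{eq-smooth}).
\end{proof}

\begin{comm}
The lemma would be false if we required $\rank(W)=d$. For the scalar matrix $A=(1,-1,0)$ we have $d=2$ and $\lambda=3/2$. Every solution has $W_1=W_2$, so the bound on the projections forces $W_1=W_2=0$.
\end{comm}

\section{Rank of block design matrices}\label{sec-rank}

We now show that, when $A$ is a design matrix, the projections coming from any non-zero solution of $AW=0$ must overlap considerably. We begin with the overlap forced by one row.

\subsection{The contribution of a single row}

The next claim is a block form of the local estimates in \cite{dBP,KL}, and takes the place of \cite[Claim 3.6]{DGOS}. Sums over $j\neq j'$ run over ordered pairs.

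\begin{claim}\label{cla-row}
Let $Z_1,\ldots,Z_n$ be $r\times d$ matrices with sum zero, at most $q$ of which are non-zero. Then
$$\sum_{j\neq j'}\tr\bigl(P(Z_j)P(Z_{j'})\bigr)\geq\frac1{q-1}\sum_{j=1}^n\rank(Z_j).$$
\end{claim}

\begin{proof}
Let $Q=\sum_jP(Z_j)$ and $s=\tr(Q)=\sum_j\rank(Z_j)$. We may assume that $s>0$ and, after reordering, that $\rank(Z_1)\geq s/q$. As the $Z_j$'s sum to zero, the space $\sum_{j>1}\im(Z_j^*)$ contains $\im(Z_1^*)$, and hence contains $\im(Q)$. So $\rank(Q)\leq s-s/q$. Cauchy--Schwarz, applied to the non-zero eigenvalues of $Q$, gives
$$\tr(Q^2)\geq\frac{\tr(Q)^2}{\rank(Q)}\geq\frac{s^2}{s-s/q}=s+\frac{s}{q-1}.$$
It remains to subtract the diagonal terms $\sum_j\tr(P(Z_j)^2)=s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $d=cn-\rank(A)$. We need to show that $d\leq cn/(1+X)$, so we may assume that $d\geq1$. Take $\lambda=cn/d$ and $W$ as in Lemma~\ref{lem-kernel}, and put
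$$P_j=P(W_j),\qquad Q_{ij}=P(A_{ij}W_j),\qquad H=\sum_{j=1}^nP_j.$$
Note that $\tr(H)=\sum_j\rank(W_j)$ is positive, since $W\neq0$.

The inclusion $\im(W_j^*A_{ij}^*)\subset\im(W_j^*)$ gives $0\preceq Q_{ij}\preceq P_j$. A product of two positive semi-definite matrices has non-negative trace, and so
$$0\leq\tr(Q_{ij}Q_{ij'})\leq\tr(P_jQ_{ij'})\leq\tr(P_jP_{j'}).$$
Moreover, $Q_{ij}Q_{ij'}=0$ unless $A_{ij}$ and $A_{ij'}$ are both non-zero. The three items of Definition~\ref{def-design} now give
\begin{align*}
t\sum_{j\neq j'}\tr(P_jP_{j'})
&\geq\sum_{i=1}^m\sum_{j\neq j'}\tr(Q_{ij}Q_{ij'})
&&\text{(item 3)}\\
&\geq\frac1{q-1}\sum_{i=1}^m\sum_{j=1}^n\rank(A_{ij}W_j)
&&\text{(item 1 and Claim~\ref{cla-row})}\\
&\geq\frac1{q-1}\cdot\frac{kr}{c}\sum_{j=1}^n\rank(W_j)
&&\text{(item 2).}
\end{align*}
In the second line, Claim~\ref{cla-row} is applied to each of the equations $\sum_jA_{ij}W_j=0$. In the third, Definition~\ref{def-wellspread} is applied in column $j$ to the subspace $U=\im(W_j)$. Dividing by $t$, we get $\sum_{j\neq j'}\tr(P_jP_{j'})\geq X\tr(H)$. Since $0\preceq H\preceq\lambda I_d$, it follows that
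$$\lambda\tr(H)\geq\tr(H^2)=\tr(H)+\sum_{j\neq j'}\tr(P_jP_{j'})\geq(1+X)\tr(H).$$
Hence $cn/d=\lambda\geq1+X$, as required. \qed

\begin{comm}
Item 2 was used only through the inequality
$$\sum_{i=1}^m\dim(A_{ij}(U))\geq\kappa\dim(U)\qquad\text{for all $j$ and all subspaces $U\subset\C^c$,}$$
with $\kappa=kr/c$. The proof therefore gives the rank bound with $X=\kappa/(t(q-1))$ whenever items 1 and 3 hold and this inequality holds for some real $\kappa\geq0$. This hypothesis is weaker, since it does not require any block to be surjective. For example, a column whose non-zero blocks are $h$ copies each of $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$ satisfies it with $\kappa=h$, but contains no non-empty well-spread set.
\end{comm}

\begin{thebibliography}{99}

\bibitem{BDWY}
B.~Barak, Z.~Dvir, A.~Wigderson and A.~Yehudayoff,
\emph{Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes},
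Proc. 43rd ACM STOC, 2011. arXiv:1009.4375.

\bibitem{Barthe}
F.~Barthe,
\emph{On a reverse form of the Brascamp--Lieb inequality},
Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{BCCT}
J.~Bennett, A.~Carbery, M.~Christ and T.~Tao,
\emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals},
Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem{dBP}
M.~de Borbon and D.~Panov,
\emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections},
arXiv:2601.15430, 2026.

\bibitem{DEPRS}
D.~Dadush, F.~Eisenbrand, R.~Pinchasi, T.~Rothvoss and N.~Singer,
\emph{Excluding a line minor via design matrices and column number bounds for the circuit imbalance measure},
arXiv:2510.20301, 2025.

\bibitem{DGOS}
Z.~Dvir, A.~Garg, R.~Oliveira and J.~Solymosi,
\emph{Rank bounds for design matrices with block entries and geometric applications},
Discrete Analysis 2018:5, 24 pp. arXiv:1610.08923.

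\bibitem{DH}
Z.~Dvir and G.~Hu,
\emph{Sylvester--Gallai for arrangements of subspaces},
arXiv:1412.0795, 2014.

\bibitem{DSW}
Z.~Dvir, S.~Saraf and A.~Wigderson,
\emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem},
Forum Math. Sigma \textbf{2} (2014), e4. arXiv:1211.0330.

\bibitem{DSW-LCC}
Z.~Dvir, S.~Saraf and A.~Wigderson,
\emph{Breaking the quadratic barrier for 3-LCC's over the reals},
Proc. 46th ACM STOC, 2014.

\bibitem{Forster}
J.~Forster,
\emph{A linear lower bound on the unbounded error probabilistic communication complexity},
J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{KL}
M.~E.~Kroeker and B.~Lund,
\emph{Ordinary lines, point degrees, and matroid density},
arXiv:2610.21415, 2026.

\bibitem{Lieb}
E.~H.~Lieb,
\emph{Gaussian kernels have only Gaussian maximizers},
Invent. Math. \textbf{102} (1990), 179--208.

\end{thebibliography}

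\end{document}
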